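# A short proof of flexible list coloring for degenerate graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adak et al. recently proved that a $d$-degenerate graph with lists of size $\lfloor (d+2)(2-1/e)\rfloor$ can be colored so as to satisfy a $1/(d+1)$ fraction of any set of color requests. We give a short, self-contained proof with the same list size for every $d\ge1$. It uses a random greedy coloring and one elementary coupling, and needs no network flows, duality or optimization. In a separate section we reduce the list size to $\frac32d+O(\sqrt d)$.

## 1. Introduction

A graph is *$d$-degenerate* if its vertices can be ordered so that each has at most $d$ earlier neighbors, which we call its *back neighbors*. Suppose that each vertex $v$ has a list $L(v)$ of $k$ colors, and that each $v$ in some set $R$ requests a color $r(v)\in L(v)$. The graph is *$(k,\epsilon)$-flexible* if, for all such lists and requests, some proper coloring from the lists satisfies at least $\epsilon|R|$ requests. The clique $K_{d+1}$ shows that no ratio above $1/(d+1)$ can be guaranteed for $d$-degenerate graphs.

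**Previous results.** Dvořák, Norin and Postle [5] introduced flexibility and proved that lists of size $d+2$ give a positive ratio depending only on $d$. Kaul, Mathew, Mudrock and Pelsmajer [6] improved this ratio to $2^{-(d+1)}$; see [2] for a weighted version. Results of [3] and [6] give $(2d,\frac1{2d})$-flexibility.

The best known bounds are due to Adak et al. [1]. They obtain the ratio $1/((d+1)(d^2+d+1))$ for lists of size $d+2$, and the optimal ratio $1/(d+1)$ for lists of size $2d$. Their hardest result, which beats $2d$ for $d\ge 9$, is the following.

**Theorem 1** ([1, Theorem 3]). *Let $d\ge1$ and $k=\lfloor (d+2)(2-1/e)\rfloor$. Every $d$-degenerate graph is $(k,\frac1{d+1})$-flexible.*

To my knowledge, the only previous proof is the one in [1]. For each vertex it builds a flow network whose nodes include the colorings of all preceding vertices. The max-flow min-cut theorem reduces the problem to one inequality for each subset of the list. These inequalities are proved by a recursion for a truncated count of available colors, followed by two calculus optimizations.

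**What is new.** The main contribution is the proof of Theorem 1 in Section 2. It constructs the random coloring directly and follows the expected weight of a single color. A short coupling lemma and a telescoping sum replace the network, the cut inequalities, the recursion and both optimizations. The only analytic estimate is $(1+1/t)^t\le e$.

The remaining sections are not needed for that proof. Section 3 shortens the proofs of the other two theorems of [1], keeping their underlying ideas. Section 4 shows that lists of size $\frac32d+O(\sqrt d)$ suffice. For large $d$, this answers the question in [1] of whether the list size in Theorem 1 can be decreased.

**Borrowed ideas.** From [1] I keep the target $(*)$ below, the idea of capping conditional probabilities at about $e/d$, and the final adjustment in favor of the requested color. The coupling uses Madow's systematic sampling [7], together with a pairing of colors like that used for fractional list packing in [4]. Martingale weights along a degeneracy ordering appear, for a different problem, in Martinsson's work [8].

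**Conventions.** We always color the vertices in a fixed degeneracy order. A color is *free* at an uncolored vertex $v$ if it lies in $L(v)$ and no neighbor of $v$ has received it so far. At least $k-d$ colors are free at $v$ at all times.

## 2. Proof of Theorem 1

Two random colors, neither too concentrated, can be made to avoid each other while staying nearly independent.

**Lemma 2.** *Let $t\ge1$ be an integer. Let $p$ and $q$ be probability distributions on a finite set of colors, with all values at most $1/(t+1)$. Then there are random colors $X\sim p$ and $Y\sim q$ such that $X\ne Y$ always, and*
$$\Pr[X=x,\ Y=y]\le(1+1/t)\,p(x)\,q(y)\qquad\text{for all }x,y.$$

*Proof.* Cut $[0,t+1)$ into half-open intervals, one of length $(t+1)p(x)\le1$ for each color $x$. For $U$ uniform in $[0,1)$, the points $U,U+1,\dots,U+t$ lie in distinct intervals. They therefore select a set $A$ of $t+1$ colors, with $\Pr[x\in A]=(t+1)p(x)$. Independently, obtain a set $B$ from $q$ in the same way.

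Write $A=\{x_0,\dots,x_t\}$ and $B=\{y_0,\dots,y_t\}$ so that each common color has the same index in both sets. Choose a uniformly random ordered pair $(i,j)$ with $i\ne j$, and put $(X,Y)=(x_i,y_j)$. Then $X\sim p$, $Y\sim q$, $X\neq Y$, and
$$\Pr[X=x,\ Y=y]\le\frac{\Pr[x\in A]\,\Pr[y\in B]}{t(t+1)}=(1+1/t)\,p(x)\,q(y).\qquad\square$$

*Proof of Theorem 1.* Give the vertices outside $R$ arbitrary requests from their lists. By linearity of expectation, it suffices to find a random proper $L$-coloring $\phi$ such that, for all $v$ and $c$,
$$\Pr[\phi(v)=c]\le\frac1{d+1},\qquad\text{with equality for }c=r(v).\tag{$*$}$$

Put $t=\lfloor (d+2)/e\rfloor-1$, so that $0\le t\le d$. Since $(d+2)/e$ is not an integer, $k=2d+2-t$. Also
$$e(t+1)\le d+2,\qquad\text{and hence}\qquad k-d>(e-1)t.\tag{1}$$
Call the last $t$ back neighbors of $v$ *late for $v$* (all of them, if there are fewer than $t$), and call the others *early*. If $t=0$ there are no late neighbors, and the steps below that concern them are vacuous.

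**The coloring.** Each uncolored vertex $v$ keeps a probability distribution $p_v$ on its free colors, initially uniform on $L(v)$. We call its values *weights*. Each vertex also has a constant $\theta_v\in[0,1]$, chosen below.

When the turn of a vertex $u$ comes, if $r(u)$ is free, then with probability $\theta_u$ the vertex *insists* and takes $\phi(u)=r(u)$. If $u$ does not insist, it draws $\phi(u)$ from $p_u$. Each uncolored neighbor $v$ of $u$ then updates $p_v$ by one of two rules.

- **Condition.** If $u$ is late for $v$ and did not insist, apply Lemma 2 with $p=p_v$ and $q=p_u$. Replace $p_v$ by the law of $X$ given $Y=\phi(u)$.
- **Spread.** Otherwise, remove the weight of $\phi(u)$ from $p_v$ and share it equally among the colors still free at $v$.

Both rules keep $p_v$ supported on free colors, so $\phi$ is a proper $L$-coloring.

**The weights stay small.** Put $a_0=1/(d+2)$ and $a_{i+1}=(1+1/t)a_i$ for $0\le i<t$. By (1),
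$$a_t\le e\,a_0\le\frac1{t+1}.\tag{2}$$
We claim that once the early neighbors and exactly $i$ late neighbors of $v$ are colored, every weight at $v$ is at most $a_i$. We use induction on time. By (2), the induction hypothesis also ensures that Lemma 2 applies whenever it is invoked.

Early neighbors leave $p_v$ uniform on at least $k-(d-t)=d+2$ free colors, which gives the case $i=0$. At late neighbor number $i+1$, conditioning multiplies each weight by at most $1+1/t$. Spreading, by (1), increases each weight by at most
$$\frac{a_i}{k-d}\le\frac{a_i}{(e-1)t}=\frac{a_{i+1}-a_i}{e-1}.\tag{3}$$
In either case the new weights are at most $a_{i+1}$, proving the claim.

**Choosing $\theta_v$.** Suppose that the constants of the vertices before $v$ have been chosen so that these vertices satisfy $(*)$. In particular, each of them insists with probability at most $1/(d+1)$.

Fix a color $c$. After the early neighbors of $v$ are colored, $p_v(c)\le a_0$. Conditioning does not change $p_v(c)$ on average: given the past and that $u$ does not insist, the expected new value is
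$$\sum_{y:\,p_u(y)>0}p_u(y)\Pr[X=c\mid Y=y]=\Pr[X=c]=p_v(c).$$
So the expectation can grow only through late neighbors that insist. By (3) and (2), when the turn of $v$ comes,
$$\mathbb E\,p_v(c)\le a_0+\frac1{d+1}\sum_{i=0}^{t-1}\frac{a_{i+1}-a_i}{e-1}\le a_0+\frac{a_0}{d+1}=\frac1{d+1}.\tag{4}$$

For $c\ne r(v)$, this gives $\Pr[\phi(v)=c]\le 1/(d+1)$ whatever the value of $\theta_v$. Finally, $\Pr[\phi(v)=r(v)]$ is an affine function of $\theta_v$. At $\theta_v=0$ it is at most $1/(d+1)$, by (4). At $\theta_v=1$ it is the probability that $r(v)$ is free. By $(*)$ for the back neighbors and the union bound, this is at least $1-\frac d{d+1}=\frac1{d+1}$. Hence some $\theta_v\in[0,1]$ makes it exactly $1/(d+1)$, and $v$ satisfies $(*)$. $\square$

## 3. The other two theorems of [1]

**Theorem 3** ([1, Theorem 1]). *For $d\ge0$, every $d$-degenerate graph is $\bigl(d+2,\frac1{(d+1)(d^2+d+1)}\bigr)$-flexible.*

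*Proof.* The graph is $(d+1)$-colorable, so $R$ contains an independent set $I$ with $|I|\ge|R|/(d+1)$. Order all the colors uniformly at random, and color the vertices greedily. A vertex of $I$ takes its request if that color is free. In every other case a vertex takes its first free color. At least two colors are always free, so no vertex outside $I$ takes the last color of its list.

For $v\in I$, let $W$ be the union of $\{r(v)\}$ with all lists of back neighbors of $v$ that contain $r(v)$. Then $|W|\le 1+d(d+1)$. With probability $1/|W|$, the color $r(v)$ is last in $W$. In that case no back neighbor of $v$ takes it, so $v$ does. Summing over $v\in I$ proves the theorem. $\square$

**Theorem 4** ([1, Theorem 2]). *For $d\ge1$, every $d$-degenerate graph is $(2d,\frac1{d+1})$-flexible.*

*Proof.* Extend $r$ to all vertices. We build $d+1$ proper colorings that together give each vertex $v$ exactly $d+1$ distinct colors, including $r(v)$. One of them then satisfies at least $|R|/(d+1)$ requests from $R$.

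When we reach $v$, each coloring has at least $d$ free colors. Each color of $L(v)$ is free in some coloring, since each back neighbor blocks it in at most one. Assign $r(v)$ to a coloring in which it is free, then greedily assign unused free colors to the others. Only the last coloring can get stuck, and then its free colors are exactly the $d$ already used. In that case take an unused color of $L(v)$. Assign it to a coloring in which it is free, and pass that coloring's old color to the last coloring. $\square$

## 4. Smaller lists for large $d$

Unlike Section 2, this section uses duality. We need von Neumann's minimax theorem [9] in the following form. Let $g(\pi,c)$ be a finite real matrix. Suppose that for every probability vector $z$ on the columns, some row $\pi$ has $\sum_c z(c)g(\pi,c)\le\beta$. Then some probability vector $\mu$ on the rows has $\sum_\pi\mu(\pi)g(\pi,c)\le\beta$ for every column $c$.

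The argument adapts the cut estimate of [1], replacing the truncated linear function used there by a square root.

**Theorem 5.** *Let $d\geq1$, let $C>0$ satisfy $2C^2=C+d+1$, and put $h=\lceil C^2+2C\rceil$. Every $d$-degenerate graph is $(d+h,\frac1{d+1})$-flexible. Here $d+h=\frac32d+O(\sqrt d)$.*

*Proof.* Put
$$F(x)=\min\Bigl\{1,\frac{\sqrt{x+1}-1}{C}\Bigr\},\qquad w_x=F(x)-F(x-1).$$
The function $F$ is concave and nondecreasing, with $F(0)=0$ and $F(h)=1$. Thus $w_1\ge w_2\ge\dots\ge0$ and $w_1+\dots+w_h=1$. For integers $x\ge1$,
$$F(x)\le\frac{\sqrt x}{C},\qquad w_x\le\frac1{2C\sqrt x}.\tag{5}$$

We again extend $r$ to all vertices and prove $(*)$. Vertices insist as in Section 2. A vertex $v$ that does not insist picks an ordering of $L(v)$ from a fixed distribution $\mu_v$, and then takes its $x$-th free color with probability $w_x$. This is possible because at least $h$ colors are free. Let $p_v$ be the law of this draw given the past. Since the $w_x$ are nonincreasing, any $x$ colors have total $p_v$-weight at most $F(x)$.

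Assume $(*)$ for the vertices before $v$. It suffices to choose $\mu_v$ so that $\mathbb E\,p_v(c)\le1/(d+1)$ for all $c$, because the last paragraph of Section 2 then supplies $\theta_v$. Let $g(\pi,c)$ be the value of $\mathbb E\,p_v(c)$ when $v$ always uses the ordering $\pi$. We claim that every final segment $S$ of $\pi$ satisfies
$$\sum_{c\in S}g(\pi,c)\le\frac{|S|}{d+1}.\tag{6}$$

This is trivial if $|S|>d$, so let $s=|S|\le d$. Let $Z$ be the current number of free colors at $v$ outside $S$. Before any of the last $s$ back neighbors of $v$ is colored, $Z\ge(d+h)-s-(d-s)=h$, so $F(Z)=1$.

When a back neighbor is colored and $Z=x\geq 1$, the value $F(Z)$ drops by $w_x$ if the neighbor takes one of those $x$ colors. In all other cases it is unchanged. By (5), drawing contributes at most $F(x)w_x\le1/(2C^2)$ to the expected drop. Insisting has probability at most $1/(d+1)$ and causes a drop of at most $1/(2C)$. So each back neighbor lowers $\mathbb E F(Z)$ by at most
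$$\frac1{2C^2}+\frac1{2C(d+1)}=\frac1{d+1}.$$
At the turn of $v$, the left side of (6) equals $1-\mathbb EF(Z)$, which is therefore at most $s/(d+1)$. This proves (6).

Now let $z$ be a probability vector on $L(v)$, and let $\pi$ order the colors by nondecreasing $z$. Then $z=\sum_S\lambda_S\mathbf 1_S$, where $S$ runs over the final segments of $\pi$ and all $\lambda_S\ge0$. By (6),
$$\sum_c z(c)\,g(\pi,c)\le\sum_S\lambda_S\frac{|S|}{d+1}=\frac1{d+1}.$$
The minimax theorem gives the required $\mu_v$. $\square$
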